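# Sharp flux-accuracy requirements and phase-preserving interpolation for Extreme Mass Ratio Inspirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast waveform models for Extreme Mass-Ratio Inspirals (EMRIs) evolve the orbit with fluxes interpolated from precomputed tables. The current guideline, drawn from Bayesian studies of circular Kerr inspirals, is that the maximum relative flux error $\delta$ should not exceed the mass ratio $q$. We replace this guideline with derived tolerances. For circular orbits, with any spin, harmonic content and noise curve, we prove that the most harmful error of a given size is a constant one. The sharp tolerance for errors of unknown shape is therefore a conditional measurement precision of the secondary mass. It scales as $q/\rho$, where $\rho$ is the signal-to-noise ratio (SNR). We then show that interpolation errors can be parametrically larger than $q$. Prefiltering a cubic-spline table lowers its dephasing from fourth to sixth order in the grid spacing, at the same evaluation cost. The admissible error becomes $\delta\sim(q/\rho)^{2/3}$, and this exponent is optimal for uniform piecewise-cubic tables. On a sheared grid the sixth-order bound holds for eccentric, inclined Kerr inspirals and covers the interpolation in spin. For circular-orbit Chebyshev tables truncated at radial degree $N$, the tolerance is relaxed by a factor of order $N^2$.

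## I. Introduction

The Laser Interferometer Space Antenna (LISA) [1] will observe compact objects of mass $\mu$ spiraling into black holes of mass $M\gg\mu$. These EMRIs accumulate an orbital phase of order $1/q$, where $q=\mu/M$ [2]. Their signals are consequently very sensitive to the source parameters, and also to numerical errors in the model.

Fast models compute Teukolsky fluxes offline and interpolate them during the inspiral [3–5]. For generic orbits the tables are four-dimensional and expensive. Recent examples are a Chebyshev table with about $2.6\times10^4$ points [6] and a near-separatrix table with about $4\times10^4$ points [7]. The latter took about $8\times10^4$ CPU hours and has a median relative energy-flux error of $2\times10^{-5}$.

Order counting suggests that the relative flux error must be below $q$ [8, 9]. The closest earlier work is that of Khalvati et al. [10], who tested this with Bayesian inference on circular Kerr inspirals at $\rho=100$. They found Chebyshev interpolants with $\delta=q$ adequate, and proposed $\delta\lesssim q$ as a criterion for flux errors of any origin. Nasipak [5] had earlier found cases in which about ten radians of dephasing cause no significant bias. These studies examine particular errors. They leave open which error is the worst, and whether a table can be designed to tolerate $\delta\gg q$.

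In this work we answer both questions analytically. For errors of unknown shape, the scaling $q/\rho$ is what standard accuracy criteria [11] would suggest; our contribution is the extremal error and the sharp constant. For interpolation errors, we lower the exponent of $q$ in the tolerance from $1$ to $2/3$ for cubic splines, and extend the analysis to generic orbits.

Several of our tools are borrowed. The positivity behind the worst-case result is Lupaş's inequality for convex functions [12]. Prefilters that make a spline mimic a least-squares fit come from signal processing [13, 14]. Faster convergence of locally averaged errors is familiar from finite elements [15], and near-identity transformations are a standard way to average EMRI dynamics [16]. Here we average over the cells of the flux table instead of over the orbit.

Section II describes the model, derives how flux errors accumulate, and introduces the interpolants and the comparison measure. Section III A treats errors of arbitrary origin. Section III B treats spline and Chebyshev errors and ends with a solvable example. We report no simulations; the numbers in the example are evaluations of closed-form expressions.

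## II. Methods

### A. Adiabatic waveforms

We set $G=c=1$ and use the slow time $\tau=qt/M$. Let $x$ be coordinates on the space of orbits, built from the semi-latus rectum $p$, eccentricity $e$, inclination cosine $x_I$ and spin $a$. The adiabatic model is [2, 4]

$$
\frac{dx}{d\tau}=F(x),\qquad \frac{d\phi_A}{d\tau}=\Omega_A(x),\qquad h=\frac{\mu}{d_L}\sum_k A_k\,e^{-ik\cdot\phi/q}. \tag{1}
$$

Here $F$ is determined by the fluxes, $\Omega_A$ are the geodesic frequencies, $d_L$ is the distance, and $k$ runs over finitely many harmonics. A tilde marks the approximate model, which uses a locally Lipschitz field $\tilde F=F+\Delta F$. We write $\Delta\phi=\tilde\phi-\phi$, so the physical dephasing is $\Delta\phi/q$.

The observation covers $0\le\tau\le\tau_f$. We assume that $F$ and $\Omega_A$ are smooth, with $dp/d\tau<0$, on a fixed neighborhood of the true track. The track thus ends before the separatrix, as in Refs. [4, 10], and transient resonances are not modeled. Uniform norms refer to this neighborhood, and $\delta=\max|\Delta F|/|F|$.

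The positive constants $c$ and $C$, and those implied by $O(\cdot)$, may depend on the track, on $F$ and $\Omega_A$, on the spline order, and on the normalized distribution of SNR. They are otherwise independent of $q$, $\rho$, $\Delta F$ and the grid spacing.

### B. Phase and error accumulation

#### 1. Circular orbits

For circular equatorial orbits there is one frequency $\Omega$, which increases with $\tau$. Hence $\phi(\tau)$ is convex and has the Legendre transform

$$
\psi(\Omega)=\max_\tau\,[\Omega\tau-\phi(\tau)],\qquad \psi'=\tau(\Omega),\qquad \psi''=\frac{d\tau}{d\Omega}>0 . \tag{2}
$$

If $\tilde F=(1+\epsilon)F$, then $\Delta\psi=\tilde\psi-\psi$ obeys

$$
\Delta\psi''=-\frac{\epsilon}{1+\epsilon}\,\psi'' . \tag{3}
$$

Changing the model's initial radius and phase replaces $\tilde\phi(\tau)$ by $\tilde\phi(\tau+\tau_0)+\phi_0$. This subtracts $\phi_0+\tau_0\Omega$ from $\Delta\psi$.

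We need two relations between $\Delta\psi$ and $\Delta\phi$. First, write $\tilde\phi(\tau)=\max_\omega[\omega\tau-\tilde\psi(\omega)]$. At $\omega=\Omega(\tau)$ the bracket has value $\phi-\Delta\psi$ and slope $-\Delta\psi'$, and its second derivative is everywhere at most $-\min\tilde\psi''$. Therefore

$$
0\le\Delta\phi(\tau)+\Delta\psi(\Omega(\tau))\le\frac{(\Delta\psi')^2}{2\min\tilde\psi''}. \tag{4}
$$

Second, inserting each model's maximizing time into the other's version of Eq. (2) gives

$$
-\Delta\phi(\tau(\Omega))\le\Delta\psi(\Omega)\le-\Delta\phi(\tilde\tau(\Omega)). \tag{5}
$$

#### 2. Generic orbits

The next estimate shows that an error oscillating on a scale $\lambda$ contributes to the phase with a factor $\lambda^2$.

**Lemma.** *Suppose that*

$$
\Delta F(x)=R(x)+\sum_\alpha b_\alpha(x)\,g_\alpha''(x_{j_\alpha}), \tag{6}
$$

*where the $b_\alpha$ are $C^2$ vector fields and each $g_\alpha$ is a $C^2$ function of one coordinate. Assume $|g_\alpha^{(n)}|\le\lambda_\alpha^{2-n}$ for $n=0,1,2$, with $\lambda_\alpha\le1$. Assume also that the components $F_{j_\alpha}$ are bounded away from zero. Define*

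$$
\mathcal A=\|R\|_\infty+\sum_\alpha\|b_\alpha\|_{C^2},\qquad
\mathcal E=\|R\|_\infty+\sum_\alpha\lambda_\alpha^2\|b_\alpha\|_{C^2}+\mathcal A^2,\qquad
\xi=\sum_\alpha\frac{b_\alpha\,g_\alpha'}{F_{j_\alpha}} .
$$

*If $\mathcal A$ is small enough, $\tilde x(0)=x(0)+\xi(x(0))+O(\mathcal E)$ and $\tilde\phi(0)=\phi(0)$, then $\max_\tau|\Delta\phi|\le C\mathcal E$.*

*Proof.* The quantities $\Delta F$, $\xi$ and $\nabla\xi$ are $O(\mathcal A)$. Grönwall's inequality gives $\tilde x-x=O(\mathcal A)$, so the model stays in the neighborhood of the track.

Consider one term of the sum and drop its label. Along the model track, $dg/d\tau=g'(F_j+\Delta F_j)$. For any $C^1$ function $W(x)$, integration by parts along that track gives

$$
\int_0^\tau Wg'\,d\tau'=\Big[\frac{Wg}{F_j}\Big]_0^\tau-\int_0^\tau g\,\tilde F\cdot\nabla\Big(\frac{W}{F_j}\Big)d\tau'-\int_0^\tau Wg'\,\frac{\Delta F_j}{F_j}\,d\tau' . \tag{7}
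$$

The right side is at most $C\|W\|_{C^1}(\lambda^2+\mathcal A)$ in magnitude.

Now put $v_\alpha=b_\alpha/F_{j_\alpha}$ and $z=\tilde x-\xi(\tilde x)$. We have

$$
(F\cdot\nabla)\xi=\sum_\alpha\big[b_\alpha g_\alpha''+g_\alpha'\,(F\cdot\nabla)v_\alpha\big],
$$

so the terms $b_\alpha g''_\alpha$ cancel in $dz/d\tau$. Using $F(\tilde x)=F(z)+(\xi\cdot\nabla)F+O(\mathcal A^2)$, we find

$$
\frac{dz}{d\tau}=F(z)+R+\sum_\alpha\big[(v_\alpha\cdot\nabla)F-(F\cdot\nabla)v_\alpha\big]g_\alpha'+O(\mathcal A^2),
$$

where every term after the first is evaluated at $\tilde x$. The bracket has $C^1$ norm at most $C\|b_\alpha\|_{C^2}$, and $z(0)=x(0)+O(\mathcal E)$. Equation (7) then gives

$$
z(\tau)=x(0)+\int_0^\tau F(z)\,d\tau'+O(\mathcal E),
$$

and Grönwall's inequality yields $z-x=O(\mathcal E)$. Finally,

$$
\Omega_A(\tilde x)-\Omega_A(x)=\Omega_A(z)-\Omega_A(x)+\sum_\alpha(v_\alpha\cdot\nabla\Omega_A)\,g_\alpha'+O(\mathcal A^2).
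$$

Integrating this, and applying Eq. (7) to the sum, proves the claim. ∎

### C. Interpolation methods

#### 1. Filtered splines

Let $r\ge2$ be even, with $r=4$ for cubic splines. Let $K_r$ be the centered B-spline of degree $r-1$, whose Fourier transform is $\hat K_r(\omega)=[\sin(\omega/2)/(\omega/2)]^r$. Given samples $f_n=f(n\eta)$ with spacing $\eta$, write $(Df)_n=f_{n+1}-2f_n+f_{n-1}$. The filtered spline is

$$
Qf(x)=\sum_n\,[C_r(D)f]_n\,K_r(x/\eta-n). \tag{8}
$$

The polynomial $C_r$ is obtained by truncating the Taylor series of $(\arcsin\sigma/\sigma)^r$ after $\sigma^{2r-2}$ and setting $\sigma^2=-D/4$. In particular,

$$
C_4(D)=1-\frac{D}{6}+\frac{7D^2}{240}-\frac{41D^3}{7560}. \tag{9}
$$

In several dimensions we apply Eq. (8) along each axis. The filter is applied once, offline, so evaluation costs the same as for an ordinary spline. The result is a quasi-interpolant of the kind studied in Refs. [13, 14], and it does not pass exactly through the data.

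Its error involves the periodic Bernoulli functions

$$
B_n(s)=-n!\sum_{k\ne0}\frac{e^{2\pi iks}}{(2\pi ik)^n},
$$

which have zero mean and satisfy $B_{n+1}'=(n+1)B_n$. For smooth $f$,

$$
Qf-f=\sum_j\sum_{n=r}^{2r-1}\frac{(-1)^{n+1}}{n!}\binom{n-1}{r-1}\,\eta^n\,B_n(x_j/\eta)\,\partial_j^nf+O(\eta^{2r}). \tag{10}
$$

To derive this, take $f=e^{i\omega x/\eta}$ in one dimension, so that $D$ acts as $-4\sin^2(\omega/2)$. Poisson summation gives

$$
\frac{Qf}{f}=C_r\,\hat K_r(\omega)\Big[1+\sum_{k\neq0}\Big(\frac{\omega}{\omega+2\pi k}\Big)^re^{2\pi ikx/\eta}\Big].
$$

By construction $C_r\hat K_r=1+O(\omega^{2r})$. Expanding the bracket binomially and comparing powers of $\omega$ proves Eq. (10) for polynomials of degree below $2r$. In several dimensions these expressions multiply, and cross terms have degree at least $2r$. Since $Q$ uses only nodes within $O(\eta)$ of $x$, Taylor's theorem extends the formula to smooth $f$.

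For comparison, let $Sf$ be the ordinary interpolating cubic spline. Since $B_4(0)=-1/30$ and $B_5(0)=0$, the spline $Sf-Qf$ has nodal values $-\eta^4f^{(4)}/720+O(\eta^6)$. The influence of the end conditions decays exponentially into the table, so in its interior we recover the classical expansion

$$
Sf-f=-\frac{\eta^4}{24}\Big[B_4(x/\eta)+\frac1{30}\Big]f^{(4)}+O(\eta^5). \tag{11}
$$

The error of an ordinary spline thus has a nonzero cell average, which the filter removes.

#### 2. Sheared grids

The Lemma requires each grid coordinate to change monotonically along the inspiral. This fails for $(p,e,x_I,a)$, because $e$ can have a turning point and $a$ is constant. We therefore use a uniform grid in

$$
x=(p,\;e+\kappa_2p,\;x_I+\kappa_3p,\;a+\kappa_4p). \tag{12}
$$

Since $dp/d\tau$ is bounded away from zero, so is every $F_j$, provided $\kappa_2$ and $\kappa_3$ are large enough and $\kappa_4\ne0$. One choice serves any compact family of tracks. By linearity $\tilde F_4=\kappa_4\tilde F_1$, so the model still conserves the spin exactly.

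#### 3. Chebyshev interpolation

Reference [10] expands a rescaled circular-orbit flux as $\sum c_{ij}T_i(\hat a)T_j(u)$, where $\hat a,u\in[-1,1]$ are rescaled spin and radial coordinates. Discarding a set $\mathcal S$ of coefficients changes $F=du/d\tau$ by

$$
\Delta F=-s(u,a)\sum_{(i,j)\in\mathcal S}c_{ij}\,T_i(\hat a)\,T_j(u), \tag{13}
$$

where the smooth factor $s$ converts the rescaled flux into a rate.

### D. Comparison methods

We use the noise-weighted inner product in its standard adiabatic form [17, 18]. Distinct harmonics are orthogonal, and the noise is evaluated at each harmonic's instantaneous frequency. Then $\rho^2=\sum_k\int w_k\,d\tau$, where the weights $w_k\ge0$ contain the amplitudes, detector response and noise curve. We neglect the change in amplitude caused by $\tilde x\neq x$, which is not enhanced by $1/q$. This gives

$$
(\tilde h-h|\tilde h-h)=\sum_k\int4\sin^2\!\Big(\frac{k\cdot\Delta\phi}{2q}\Big)w_k\,d\tau\;\le\;\chi^2\equiv\frac1{q^2}\sum_k\int(k\cdot\Delta\phi)^2\,w_k\,d\tau . \tag{14}
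$$

The two sides agree for small dephasing, and the mismatch is at most $\chi^2/2\rho^2$.

We call a model adequate if $\chi\le1$ [11]. For a noise-free injection, the log-likelihood is nowhere positive and is at least $-\chi^2/2$ at the true parameters. If the posterior is Gaussian, every linear combination of parameters is therefore biased by at most $\chi$ standard deviations. Our criterion then implies the one in Ref. [10], which asks that each true parameter lie in its 68% interval.

For circular orbits, $\chi=\|\Delta\phi\|_\nu/q$, where $\|\cdot\|_\nu$ is the $L^2$ norm for $d\nu=\sum_m m^2w_m\,d\tau$. We also regard $\nu$ as a measure in $\Omega$. We write $\chi_{\min}$ for the minimum of $\chi$ over the model's initial radius and phase. It bounds the bias of all the other parameters in the same way.

## III. Results

### A. Flux errors of arbitrary origin

Consider circular orbits. Let $P$ be the orthogonal projection in $L^2(\nu)$ that removes the span of $1$ and $\Omega$, and define

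$$
\delta_*=\frac{q}{\|P\psi\|_\nu}. \tag{15}
$$

This is finite because $\psi$ is strictly convex, and it is proportional to $q/\rho$.

For three frequencies $\Omega_1<\Omega_2<\Omega_3$, let $\Lambda$ be the triangular function of unit area supported on $[\Omega_1,\Omega_3]$ and peaked at $\Omega_2$. Define the averaged flux error

$$
\bar\epsilon=\frac{\int\Lambda\,\psi''\,\epsilon\,d\Omega}{\int\Lambda\,\psi''\,d\Omega}. \tag{16}
$$

Let $\langle\cdot\rangle$ denote the average over ordered triples with weight $V^2\big(\int\Lambda\psi''d\Omega\big)^2d\nu_1d\nu_2d\nu_3$, where $V=\prod_{i<j}(\Omega_j-\Omega_i)$. This weight does not depend on $\epsilon$.

**Result 1.** *For small $\delta$, uniformly over flux errors with $|\epsilon|\le\delta$,*

$$
\chi_{\min}=\frac{\langle\bar\epsilon^{\,2}\rangle^{1/2}+O(\delta^2)}{\delta_*}. \tag{17}
$$

*Consequently*

$$
\sup_{|\epsilon|\le\delta}\chi_{\min}=\frac{\delta}{\delta_*}\,[1+O(\delta)], \tag{18}
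$$

*and the constant error $\epsilon=\delta$ attains this value.*

*Proof.* With identical initial conditions, $\Delta\phi$, $\Delta\psi$ and their first derivatives are $O(\delta)$. Now shift the model by a time $\tau_0$. If $|\tau_0|/\delta$ is large, $d\Delta\phi/d\tau$ has one sign and magnitude at least $c|\tau_0|$. The standard deviation of $\Delta\phi$ under $\nu$ is then at least $c|\tau_0|$ times that of $\tau$, so $\chi$ exceeds its unshifted value.

The minimum therefore has $\tau_0=O(\delta)$. The best linear fit to $\Delta\psi$ also has slope $O(\delta)$. For such shifts $\Delta\psi'=O(\delta)$, and Eq. (4) gives

$$
q\chi_{\min}=\|P\Delta\psi\|_\nu+O(\rho\delta^2). \tag{19}
$$

For any $g$, $\|Pg\|_\nu^2$ is the ratio of Gram determinants $G(1,\Omega,g)/G(1,\Omega)$. By the integral form of the Cauchy–Binet formula, the numerator is the integral over ordered triples of the squared determinant with rows $(1,\Omega_i,g(\Omega_i))$. That determinant is $V$ times the second divided difference of $g$, which equals $\frac12\int\Lambda g''d\Omega$. Hence

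$$
\|Pg\|_\nu^2=\frac{1}{4G(1,\Omega)}\int_{\Omega_1<\Omega_2<\Omega_3}V^2\Big(\int\Lambda g''\,d\Omega\Big)^2d\nu_1d\nu_2d\nu_3 . \tag{20}
$$

Apply this to $g=\Delta\psi$ and to $g=\psi$, take the ratio, and use Eq. (3). Together with Eq. (19), this gives Eq. (17). Since $\Lambda\psi''\ge0$, we have $|\bar\epsilon|\le\delta$, with equality for $\epsilon=\delta$. This gives Eq. (18). ∎

The last step can also be read as Lupaş's inequality [12], which says that $\int(Pf_1)(Pf_2)\,d\nu\ge0$ for convex $f_1$ and $f_2$.

The tolerance has a direct physical meaning. At fixed $t$, $M$, $a$ and initial radius,

$$
\frac{\partial(\phi/q)}{\partial\ln\mu}=\frac{\Omega\tau-\phi}{q}=\frac{\psi}{q}.
$$

Thus **$\delta_*$ is the Fisher uncertainty on $\ln\mu$** when only the initial radius and phase are fitted along with $\mu$, at fixed amplitude. It can be obtained from a $3\times3$ Fisher matrix.

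The worst case produces a real bias. By Eq. (1), a constant error is canceled exactly by dividing $\mu$ and $d_L$ by $1+\epsilon$. The likelihood is then translated rigidly in $(\ln\mu,\ln d_L)$, with no loss of fit. After marginalizing over the initial radius and phase, this translation has length $\delta/\delta_*$ in standard deviations.

The weaker one-parameter criterion of Ref. [10] fails once $\delta$ exceeds the fully marginalized uncertainty on $\ln\mu$, which also falls as $1/\rho$. So $\delta\lesssim q$ cannot be an SNR-independent criterion for errors of arbitrary origin. This does not conflict with the runs of Ref. [10], which used particular interpolation errors.

Equation (17) also bears on mode-sum truncation. If $|\epsilon|\le\epsilon_0(\Omega)$ pointwise, then $|\bar\epsilon|\le\bar\epsilon_0$. An error of one sign, such as that from omitting multipoles of the flux at infinity, is therefore the worst error with its envelope.

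For generic orbits the translation argument is unchanged. The Lemma with $R=\Delta F$ shows that $\delta\le cq/\rho$ is always sufficient.

### B. Interpolation errors

#### 1. Error in the spline interpolants

**Result 2.** *Let $\tilde F=QF$ on a grid of small spacing $\eta$ for which every $F_j$ is bounded away from zero, such as the grid (12) for generic Kerr orbits. Start the model with the true phases and with*

$$
\tilde x(0)=x(0)-\frac{\eta^{r+1}}{(r+1)!}\sum_j\frac{B_{r+1}(x_j/\eta)}{F_j}\,\partial_j^rF\,\bigg|_{x(0)}+O(\eta^{r+2}). \tag{21}
$$

*Then*

$$
\max_\tau|\Delta\phi|\le C\eta^{r+2},\qquad \chi\le C\rho\,\eta^{r+2}/q . \tag{22}
$$

*Unless all the $\partial_j^rF$ vanish identically, $\delta$ is of exact order $\eta^r$. The choice $\eta=c\,(q/\rho)^{1/(r+2)}$ then gives an adequate model whose flux error is*

$$
\delta\asymp(q/\rho)^{r/(r+2)}. \tag{23}
$$

*Proof.* In Eq. (10), assign all terms of order $\eta^{r+2}$ or higher to $R$. The terms with $n=r$ and $n=r+1$ have the form (6), because

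$$
B_n(x_j/\eta)=\frac{d^2}{dx_j^2}\,\frac{\eta^2B_{n+2}(x_j/\eta)}{(n+1)(n+2)} .
$$

After absorbing numerical constants into $b_\alpha$, we have $\lambda_\alpha=\eta$ and $\|b_\alpha\|_{C^2}=O(\eta^n)$. Hence $\mathcal A=O(\eta^r)$, and $\mathcal E=O(\eta^{r+2})$ because $2r\ge r+2$.

The $n=r$ part of $\xi$ is the shift in Eq. (21), and the $n=r+1$ part is $O(\eta^{r+2})$. The Lemma and Eq. (14) now give Eq. (22). The order of $\delta$ follows from the leading term of Eq. (10), in which the $B_r(x_j/\eta)$ vary independently across a cell. ∎

The tolerance is thus $(q/\rho)^{2/3}$ for cubic splines and $(q/\rho)^{1/2}$ for multilinear tables. At fixed SNR, both exceed $q$ by an unbounded factor as $q\to0$. A four-dimensional cubic table needs $O[(\rho/q)^{2/3}]$ nodes, whereas enforcing $\delta\sim q/\rho$ takes of order $\rho/q$.

The shift (21) is part of the model and needs no extra flux calculations. One may replace $\eta^r\partial_j^rF$ by the $r$th central difference at the nearest node, which changes the shift by $O(\eta^{r+2})$. With the shift included, Eq. (22) bounds the bias of every parameter, including the initial orbital elements.

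Rescaled fluxes are also covered. If $F=H(x,f(x))$ with $H$ smooth and $f$ tabulated, then $\Delta F=\partial_fH\,(Qf-f)+O(\eta^{2r})$. The same proof applies, with $\partial_fH\,\partial_j^rf$ in place of $\partial_j^rF$.

No other choice of spline coefficients achieves a higher order, even for circular orbits. Below, $x$ is a radial coordinate with $\Omega_x=d\Omega/dx\ne0$.

**Result 3.** *Consider a circular inspiral with $d\nu/d\tau\ge c\rho^2$, and suppose that $F^{(r)}\neq0$ on a closed interval $J$ interior to the track. Let $\tilde F$ be any table that is a polynomial of degree below $r$ on each cell of width $\eta$, with $\frac12\le\tilde F/F\le2$. Then, for small $\eta$,*

$$
\chi_{\min}\ge c\rho\,\eta^{r+2}/q . \tag{24}
$$

*Proof.* If the model does not cross all of $J$ during the observation, its frequency differs from the true one by a fixed amount, and with one sign, over a fixed initial or final interval. Then $\chi\ge c\rho/q$. We may therefore assume that it crosses $J$.

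Let $\mathcal L=\partial_x\,\Omega_x^{-1}\,\partial_x$. Equation (2) gives $\mathcal L\psi=1/F$, so

$$
F-\tilde F=F\tilde F\,\mathcal L\Delta\psi . \tag{25}
$$

Fix a smooth, nonzero bump function $\zeta\ge0$ supported in $(0,1)$. Multiply Eq. (25) by $\zeta^{(r)}((x-x_c)/\eta)$ and integrate over a cell $[x_c,x_c+\eta]\subset J$.

On the left, $r$ integrations by parts remove $\tilde F$ and leave a term of magnitude at least $c\eta^{r+1}$. On the right, integrate by parts twice. Since $\tilde F$ is a bounded polynomial on the cell, Markov's inequality gives $\tilde F^{(n)}=O(\eta^{-n})$. The right side is thus at most $C\eta^{-2}\int_{\rm cell}|\Delta\psi|\,dx$.

Summing over the cells in $J$, whose number is of order $1/\eta$, gives $\int_J|\Delta\psi|\,dx\ge c\eta^{r+2}$. On the other hand, Eq. (5) and the Cauchy–Schwarz inequality give

$$
\int_J|\Delta\psi|\,dx\le C\int_0^{\tau_f}|\Delta\phi|\,d\tau\le Cq\chi/\rho .
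$$

Both bounds hold for any initial conditions, which proves Eq. (24). ∎

For cubic splines in the radial coordinate we can also give the leading constants. For the ordinary spline, insert Eq. (11) into Eq. (17). The $B_4$ term averages to zero in each $\bar\epsilon/\eta^4$ as $\eta\to0$, so dominated convergence gives

$$
\chi_{\min}^{\rm ord}=\frac{\eta^4}{720\,\delta_*}\Big[\big\langle\,\overline{(F^{(4)}/F)}^{\,2}\big\rangle^{1/2}+o(1)\Big]. \tag{26}
$$

For the filtered spline, Eq. (25) reads $\mathcal L\Delta\psi=-\Delta F/F^2+O(\eta^8)$. Insert Eq. (10) and integrate twice, using repeated integration by parts on the $B_n$. Up to a linear function of $\Omega$,

$$
\Delta\psi=\frac{\eta^6}{720}\,\frac{\Omega_xF^{(4)}}{F^2}\,B_6(x/\eta)+O(\eta^7).
$$

By the Riemann–Lebesgue lemma, the overlap of this expression with $1$ and $\Omega$ is $o(\eta^6)$. For the same reason, $B_6^2$ may be replaced in the norm by its mean, $691/2522520\simeq(0.01655)^2$. Equation (19) then gives

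$$
\chi_{\min}^{\rm filt}=\sqrt{\frac{691}{2522520}}\;\frac{\eta^6}{720\,q}\,\Big\|\frac{\Omega_xF^{(4)}}{F^2}\Big\|_\nu\,[1+o(1)]. \tag{27}
$$

#### 2. Error in the Chebyshev interpolation

**Result 4.** *Consider a circular inspiral interior to the Chebyshev domain, with the error (13). If $\delta_{\mathcal S}=\sum_{\mathcal S}|c_{ij}|$ is small, then*

$$
\chi_{\min}\le\frac{C\rho}{q}\bigg[\sum_{(i,j)\in\mathcal S}\frac{|c_{ij}|}{\max(1,j-2)^2}+\delta_{\mathcal S}^2\bigg]. \tag{28}
$$

*Proof.* Assign the terms with $j\le2$ to $R$. For $j\ge3$, write $T_j=g_j''$ with

$$
g_j'=\frac{T_{j+1}}{2(j+1)}-\frac{T_{j-1}}{2(j-1)},\qquad
g_j=\frac{T_{j+2}}{4(j+1)(j+2)}-\frac{T_j}{2(j^2-1)}+\frac{T_{j-2}}{4(j-1)(j-2)} .
$$

Since $|T_n|\le1$, the Lemma applies at fixed spin with $\lambda=1/(j-2)$ and $b=-s\,c_{ij}T_i(\hat a)$. The shift $\xi$ changes only the initial radius, over which $\chi_{\min}$ is minimized. ∎

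If all discarded terms have radial degree $j\ge N\ge3$, it suffices that

$$
\delta_{\mathcal S}\le c\,\min\big\{N^2q/\rho,\;(q/\rho)^{1/2}\big\}.
$$

Equation (28) also suggests pruning by $|c_{ij}|/\max(1,j-2)^2$, in place of the rule based on $|c_{ij}|$ in Ref. [10]. Terms of high spin degree and low radial degree gain nothing, because an inspiral does not cross the spin direction of an unsheared grid.

The pruned interpolants of Ref. [10] retain between 15 and 38 radial terms. The factor $N^2$ is therefore a plausible reason why $\delta=q$ succeeded there, although we have not evaluated Eq. (28) on their coefficients.

#### 3. Waveform fidelity for a solvable inspiral

To show the size of these effects, we take a quadrupole chirp with only the $m=2$ harmonic, in white noise. Let $y=\Omega/\Omega(0)$ run from 1 to 8, and let $x=\ln y$. Let $\omega_0$ be the initial orbital angular frequency in physical units, and $T$ the time to coalescence. Up to a linear function in $\psi$,

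$$
F\propto e^{8x/3},\qquad \frac{\psi}{q}=\frac35\,\omega_0T\,y^{-5/3},\qquad d\nu=\frac{4\rho^2}{I_0}\,y^{-7/3}dy ,
$$

where $I_n=\int_1^8y^{n-7/3}dy$. The moments we need are

$$
I_0=\tfrac{45}{64},\quad I_1=\tfrac32,\quad I_2=\tfrac92,\quad I_{-2/3}=\tfrac{63}{128},\quad I_{-5/3}=\tfrac{511}{1536},\quad I_{-10/3}=\tfrac3{14}(1-2^{-14}).
$$

The squared residual of $y^{-5/3}$ after a linear fit is

$$
I_\perp=I_{-10/3}-\frac{I_2I_{-5/3}^2-2I_1I_{-5/3}I_{-2/3}+I_0I_{-2/3}^2}{I_0I_2-I_1^2}\simeq0.02046 .
$$

Equation (15) becomes

$$
\delta_*=\frac{5\sqrt{I_0/I_\perp}}{6\,\rho\,\omega_0T}\simeq\frac{4.88}{\rho\,\omega_0T}. \tag{29}
$$

We choose values similar to the benchmarks of Ref. [10]: $M=10^6M_\odot$, $q=10^{-5}$, $a=0.9264$, $p_0=10$ and $T=4$ yr. The Kerr frequency then gives $\omega_0T\simeq7.9\times10^5$, and it grows by a factor of about 8 before the last stable orbit. With these inputs $\delta_*\simeq0.62\,q/\rho$. At $\rho=100$, a constant error $\delta=q$ gives $\chi_{\min}\simeq160$.

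Now tabulate $F$ with $n$ cells across the band, so that $\eta=(\ln8)/n$. Here $F^{(4)}/F=(8/3)^4$ and $\Omega_x/F=\frac{40}{9}\psi$. To leading order in $\eta$, Eqs. (26) and (27) give

$$
\chi^{\rm ord}_{\min}=\frac{(8\eta/3)^4}{720\,\delta_*},\qquad
\frac{\chi^{\rm filt}_{\min}}{\chi^{\rm ord}_{\min}}\simeq0.01655\cdot\frac{40}{9}\sqrt{\frac{I_{-10/3}}{I_\perp}}\;\eta^2\simeq\frac{1.03}{n^2}. \tag{30}
$$

On the same grid, filtering reduces the waveform error by about the square of the number of cells crossed. The maximum relative flux errors are $(8\eta/3)^4/384$ for the ordinary spline and $(8\eta/3)^4/720$ for the filtered one. Table I lists the resulting requirements.

| Flux error | Cells across the band | Maximum relative error $\delta$ |
|---|---|---|
| Arbitrary shape | – | $6.2\times10^{-8}$ |
| Ordinary cubic spline | 68 | $1.2\times10^{-7}$ |
| Filtered cubic spline | 17 | $1.6\times10^{-5}$ |

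*Table I. Leading-order requirements for $\chi_{\min}\le1$ in the quadrupole example, with $q=10^{-5}$ and $\rho=100$. Teukolsky fluxes and the LISA noise curve will change the constants, which then follow from Eqs. (15), (26) and (27).*

## IV. Conclusion

We have shown that $\delta\lesssim q$ is neither sufficient for flux errors of arbitrary origin nor necessary for interpolation errors.

First, in Sec. III A we found the sharp tolerance for circular Kerr inspirals. It equals the conditional uncertainty $\delta_*$ on $\ln\mu$ and is saturated by a constant error. Equation (17) gives the effect of any other error profile.

Second, in Sec. III B we showed that filtered cubic splines remain adequate at $\delta\sim(q/\rho)^{2/3}$, including for eccentric and inclined orbits. The underlying sixth-order phase accuracy is the best possible for uniform piecewise-cubic tables. Splines of every odd degree likewise have a phase error two orders smaller than their flux error. Radial Chebyshev truncation gains a factor of order $N^2$.

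These results have limits. The relaxed tolerances apply to interpolation only, so errors of unknown shape in the nodal data must still be $O(q/\rho)$. The spline results need nodes on all sides of the track. For analytic fluxes, spectral tables still require asymptotically fewer nodes than splines, whose advantage is their fixed evaluation cost. Finally, we have not evaluated the constants for generic orbits, and shearing the grid can increase them. The saving on a production Teukolsky table remains to be measured.
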